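# Catalyzed Annihilation without Thermal Contact: An Optimal Floor on the Dark Matter Abundance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In catalyzed annihilation, dark matter $\chi$ annihilates into a long-lived catalyst $A'$ and is regenerated by $kA'\to2\chi$. Existing relic formulas assume radiation domination and a portal that holds the dark sector at the Standard Model temperature. We remove both assumptions. For every mass ratio and every homogeneous expansion history, we prove an optimal lower bound on the ratio of dark matter to catalyst. For $m_\chi<1.5\,m_{A'}$ a thermally isolated dark sector saturates the bound, which gives the relic abundance in closed form, independent of initial conditions. For a dark photon catalyst we obtain the $kA'\to\chi\bar\chi$ rate for all $k$. The bound limits the mass that entropy dilution can accommodate. At $m_\chi/m_{A'}=1.25$, $1.75$ and $2.25$, the tree-level ceilings for a late decay are $2.9\times10^3$, $1.5\times10^7$ and $1.8\times10^8$ GeV, times $\alpha_D^{3/2}$.

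## I. Introduction

The abundance of thermal dark matter (DM) is fixed when the reactions that deplete it fall behind the cosmic expansion. Usually the DM density drops exponentially until that moment. Xing and Zhu [1] found an exception. If DM annihilates into a slightly lighter, long-lived particle $A'$, then $3A'\to2\chi$ competes with $2\chi\to2A'$ and the density falls as a power. They named this catalyzed annihilation and estimated the relic abundance. They also noted that higher multiplicities take over at larger mass ratios, and that late catalyst decay can relax the unitarity limit [2] on the mass.

That analysis assumes that an unspecified portal keeps the dark sector at the Standard Model (SM) temperature. Cai and Zhang [3] solved the freeze-out equation under the same assumption, for three-body regeneration during radiation domination, in terms of the Bessel ratio $K_{4/5}/K_{1/5}$. A similar solution had appeared for DM sourced by defects [4]. Refs. [3,5] add new interactions to maintain the thermal contact.

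Decoupled sectors have been studied as cannibal [6–8], bouncing [9] and diluted [10,11] DM. Farina et al. [8] remark that three-body regeneration is not Boltzmann suppressed, but their analytic relic formulas omit it.

In this Letter we treat catalyzed annihilation without assuming thermal contact or a particular expansion law. Let $m\equiv m_{A'}$ and $r\equiv m_\chi/m>1$, and let $k$ be the smallest integer larger than $2r$. Let $\sigma_2$ and $\sigma_k$ be the rate coefficients for annihilation and regeneration. We show that the fraction $f$ of dark particles that are DM never falls below

$$
f_k=\frac{\nu^{2\nu}\,\Gamma(1-\nu)}{\Gamma(1+\nu)}\;\sigma_k^{\nu}\,\sigma_2^{\nu-1}\left(\frac{\sqrt{3m}}{2M}\right)^{1-2\nu},\qquad \nu\equiv\frac1{2(k-1)},\tag{1}
$$

where $M=2.435\times10^{18}$ GeV. Neither the dark temperature nor the catalyst abundance appears in Eq. (1). We then show that an isolated sector reaches this value, so the paradigm needs no extra portal.

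## II. Catalyzed Freeze-out

Let $n=n_\chi+n_{A'}$, with antiparticles included, and $f=n_\chi/n$. We write the Boltzmann equations as $\dot n_\chi+3Hn_\chi=R-Ln_\chi^2$ and $\dot n+3Hn=-\Lambda n$. Here $R\ge0$ collects all DM production, $L$ all DM destruction, and $\Lambda$ all net number loss, including decay. Then

$$
\dot f=\frac Rn-Lnf^2+\Lambda f .\tag{2}
$$

From some time $t_i$ onward we require the following.

- The universe is homogeneous and flat, with no negative energy density. Hence $H\ge H_A(n)\equiv\sqrt{mn/3}/M$.
- The comoving number of dark particles does not grow, $\Lambda\ge0$.
- There are constants with $L\le\sigma_2$ and $R\ge\sigma_kn^k$. The second inequality is needed only when $f$ lies below the curve $F$ defined next.

In a nonrelativistic sector at temperature $T'$, the constants are the threshold coefficients, up to relative corrections of order $T'/m$, $n/m^3$ and $f$. Additional production channels, thermal or not, only increase $R$.

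### The floor

Define $u=2n/(3H_A)$, so that $n=3mu^2/(4M^2)$ and $du/dn=1/(3H_A)$. When all the inequalities above are saturated, Eq. (2) becomes

$$
\frac{dF}{du}=\sigma_2F^2-\sigma_kn^{k-2}.\tag{3}
$$

Setting $F=-\psi'/(\sigma_2\psi)$ gives $\psi''=\sigma_2\sigma_kn^{k-2}\psi$. The solutions are $z^\nu I_{\pm\nu}(z)$, where

$$
z=\frac{4\nu}{3}\,\frac{\sqrt{\sigma_2\sigma_k}\,n^{k/2}}{H_A}\propto u^{k-1}.
$$

We reserve $F$ for the solution with $\psi=z^\nu K_\nu(z)$:

$$
F(n)=\sqrt{\frac{\sigma_k}{\sigma_2}}\;n^{k/2-1}\,\frac{K_{1-\nu}(z)}{K_\nu(z)}.\tag{4}
$$

For $z\gg1$ this is the catalyzed balance $\sigma_2n_\chi^2=\sigma_kn^k$. For $z\to0$, the limit $K_\mu\to\frac12\Gamma(\mu)(2/z)^\mu$ gives $F(0)=f_k$. Since $1-\nu>\nu$, we have $K_{1-\nu}>K_\nu$, and Eq. (3) then shows that $dF/dn>0$.

**Theorem 1.** *Under the three requirements, if $f\ge F(n)$ at $t_i$, then $f\ge F(n)>f_k$ at all later times. The constant $f_k$ cannot be raised.*

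*Proof.* Let $D=F(n)-f$. We have $\dot n\le-3H_An$ and $dF/dn>0$. Wherever $D>0$, Eqs. (2) and (3) therefore give

$$
\dot D\le-n\left(\sigma_2F^2-\sigma_kn^{k-2}\right)-\sigma_kn^{k-1}+\sigma_2nf^2=\sigma_2n\,(f^2-F^2)<0 .
$$

So $D$ cannot become positive. The history that saturates all the requirements and starts on $F$ stays on $F$ and ends at $f_k$. ∎

Thermal relics satisfy the initial condition. In chemical equilibrium $f\propto e^{-(r-1)m/T'}$, whereas $F\propto e^{-(k/2-1)m/T'}$ for $z\gg1$, and $k/2>r$. The theorem thus also covers the thermally coupled histories of Refs. [1,3,5].

### Saturation in an isolated sector

We first show that freeze-out erases the initial condition.

**Lemma.** *Suppose $df/du=Af^2-B$ for $u\le u_w$, with $A/\sigma_2$ and $B/(\sigma_kn^{k-2})$ between $(1+\delta)^{-1}$ and $1+\delta$. Then for any $f(u_w)\ge0$,*

$$
\frac1{1+\delta}\,\frac{I_{1-\nu}(z_w)}{I_{\nu-1}(z_w)}\le\frac{f(u=0)}{f_k}\le(1+\delta)\,\frac{I_{-\nu}(z_w)}{I_\nu(z_w)} .\tag{5}
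$$

*Both Bessel ratios are $1+O(e^{-2z_w})$.*

*Proof.* The final value increases with $B$ and with $f(u_w)$, and decreases with $A$. The extreme coefficients give $(1+\delta)^{\pm1}$ times a solution of Eq. (3).

Such a solution has $\psi=z^\nu(I_{-\nu}-cI_\nu)$. Its value at $u=0$ is proportional to $c$, and $c=1$ corresponds to $K_\nu$, so this value is $cf_k$. The extreme initial values $\infty$ and $0$ mean $\psi(z_w)=0$ and $\psi'(z_w)=0$. They give the two ratios in Eq. (5). The last claim follows from $I_{-\mu}-I_\mu=(2/\pi)\sin(\pi\mu)K_\mu$. ∎

Now consider a nonrelativistic sector with a common temperature $T'=\theta m$ and no energy exchange with the SM. We neglect decay for the moment and set $m=1$. Define

$$
\varepsilon=m/M,\qquad \ell=\ln(1/\varepsilon),\qquad n_*=\varepsilon^{2/(k-1)},\qquad w=\tfrac32\theta+(r-1)f .
$$

The dark energy density is $n(1+w)$ and the pressure is $n\theta$. The Friedmann equation and energy conservation read

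$$
3H^2=\varepsilon^2\left[n(1+w)+\rho_{\rm SM}\right],\qquad \dot w=\Lambda(1+w)-3H\theta .\tag{6}
$$

We take $2r$ not to be an integer and both threshold coefficients to be nonzero. Then

$$
L=\sigma_2[1+O(\theta+n)],\qquad R=\sigma_kn^k[1+O(\theta+n+f)]+O(n^2e^{-\Delta/\theta}).\tag{7}
$$

The last term contains the channels that are closed at rest. Their smallest energy deficit is $\Delta=2r-k+1>0$.

**Theorem 2.** *Fix $r$, the couplings and constants $\kappa,q>0$. Suppose that at a time $t_1$*

$$
\varepsilon^{-q}n_*\le n_1\le\varepsilon^{q},\qquad w\le\kappa/\ell,\qquad\rho_{\rm SM}\le\kappa n_1,
$$

*and that afterwards $0\le\Lambda\le(\kappa/\ell)H_A(n_1)(n/n_1)^2$. Then, as $\varepsilon\to0$, $f(\infty)=f_k[1+O(\varepsilon^p)]$ for some $p>0$.*

These hypotheses say that number-changing ("cannibal") reactions freeze out at a density well above $n_*$. We examine them in Section III.

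*Proof.* Call a quantity *small* if it is $O(\varepsilon^p)$ for some $p>0$. Let $a$ be the scale factor. The evolution has four stages.

1. *End of cannibalism.* From $\dot n\le-3H_An$ we get $\int_{t_1}^\infty\Lambda\,dt\le2\kappa/(9\ell)$. Eq. (6) gives $d\ln(1+w)/dt\le\Lambda$, so $w$, $\theta$ and $f$ remain $O(1/\ell)$. Consequently $na^3$ is constant up to a factor $1+O(1/\ell)$, $H=O(H_A)$, and $e^{-\Delta/\theta}$ is small.

2. *Depletion.* Absorb the factor $\exp\int\Lambda\,dt$ into $f$. Eqs. (2) and (7) give $\dot f\le n(b-\sigma_2f^2/2)$ with a small constant $b$. Comparison with the hyperbolic-cotangent solution yields
$$
f\le\sqrt{2b/\sigma_2}+\frac{2}{\sigma_2\int_{t_1}^tn\,dt'} .
$$
After one e-fold the integral is at least of order $\sqrt{n_1}/\varepsilon\ge\varepsilon^{-1/2}$. From then on $f$ is small.

3. *Cooling.* Eq. (6) is equivalent to
$$
\frac{d(a^2w)}{d\ln a}=a^2\left[2(r-1)f+\frac{\Lambda(1+w)}H\right].
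$$
Since $\Lambda/H=O((a_1/a)^{9/2})$, $w$ is $O((a_1/a)^2)$ plus a small term. Set $n_w=\sqrt{n_1n_*}$. For $n\le n_w$ the ratio $a_1/a$ is small. So are $\theta$, $\Lambda/H$, the remaining integral of $\Lambda$, and $\rho_{\rm SM}/n=O(a_1/a)$.

4. *Catalyzed annihilation and freeze-out.* An extra source raises $f$ by at most its time integral. For $n\le n_w$ the closed channels thus contribute $O(e^{-\Delta/\theta_{\max}}/\varepsilon)$, which is below every power of $\varepsilon$. Absorb the remaining factor $\exp\int\Lambda\,dt$ and use $du/dt=-n(3H+\Lambda)/(3H_A)$. What is left of Eq. (2) has the form in the Lemma, with small $\delta$ and $z_w\propto(n_w/n_*)^{(k-1)/2}\ge\varepsilon^{-q/2}$. Eq. (5) gives the result. ∎

### Relic abundance

We restore $m$ and let the catalyst decay with width $\Gamma_{A'}$. Suppose that it dominates the universe as pressureless matter and decays after cannibalism has ended. Measuring $t$ from a moment between the end of cannibalism and the decay, we have $na^3=Ne^{-\Gamma_{A'}t}$ while $f\ll1$.

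The decay produces the comoving entropy [12]

$$
S=1.83\,g_\star^{1/4}\,mN\,(\sqrt{8\pi}\,M\Gamma_{A'})^{-1/2}.
$$

Define $T_{\rm RH}$ by $\Gamma_{A'}=\pi\sqrt{g_\star/10}\;T_{\rm RH}^2/M$, which is $3H$ at that temperature. Then $mN/S=1.22\,T_{\rm RH}$.

Let $N_\chi=n_\chi a^3$ and $t_\eta=\eta/\Gamma_{A'}$, with $0<\eta\le1$. Theorem 1 gives $N_\chi(t_\eta)\ge f_kNe^{-\eta}$, and afterwards $d(1/N_\chi)/dt\le\sigma_2/a^3$. The pressure lies between $0$ and $\rho/3$, so $a^2H$ does not decrease and $H\le2/(3t)$. Together with $n\le3M^2H^2/m$, this gives

$$
N\int_{t_\eta}^\infty\frac{dt}{a^3}\le e^\eta\,\frac nH\bigg|_{t_\eta}\le\frac{2e^\eta M^2\Gamma_{A'}}{m\eta}.
$$

The final ratio of DM mass density to entropy, $\xi=m_\chi N_\chi/S$, therefore obeys

$$
\xi\ge\frac{1.22\,r\,T_{\rm RH}\,f_k}{e^\eta(1+\gamma/\eta)},\qquad\gamma\equiv\frac{2\sigma_2f_kM^2\Gamma_{A'}}{m}.\tag{8}
$$

The observed value is $\xi=0.437$ eV, corresponding to $\Omega_\chi h^2=0.12$.

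The parameter $\gamma$ is of the order of the freeze-out time divided by the lifetime. For a late decay, $\gamma\ll1$, choosing $\eta=\sqrt\gamma$ gives $\xi\ge1.22\,rT_{\rm RH}f_k(1-2\sqrt\gamma)$. Under the hypotheses of Theorem 2 this becomes an equality as $\gamma,\varepsilon\to0$. For three-body regeneration,

$$
\boxed{\;\xi=0.77\;r\,T_{\rm RH}\left(\frac{m\,\sigma_3}{\sigma_2^3M^2}\right)^{1/4}.}\tag{9}
$$

For an early decay, $\gamma\gg1$, choosing $\eta=1$ gives $\xi\gtrsim m_\chi/(4.4\sqrt{g_\star}\,\sigma_2MT_{\rm RH})$. This has the WIMP form with $T_{\rm RH}$ in place of the freeze-out temperature, as in the "one way" phase of Ref. [8]. It exceeds the ordinary WIMP abundance for $T_{\rm RH}\lesssim m_\chi/100$.

## III. Mass Ratio

At fixed couplings, Eq. (1) scales as $f_k\propto\varepsilon^{(k-2)/(k-1)}$. The exponent steps through $\frac12,\frac23,\frac34,\dots$ as $r$ crosses $\frac32,2,\dots$. The numerical prefactor in Eq. (1) is $0.676$, $0.670$ and $0.688$ for $k=3,4,5$.

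**For $1<r<3/2$ the floor is the thermal prediction.** Number-reducing collisions need at least three incoming particles, so $\Lambda\le c_\Lambda n^2$ for a constant $c_\Lambda$. In units $m=1$, define $t_1$ by $c_\Lambda n_1^2=H_A(n_1)/\ell$. This is the end of cannibalism, and $n_1\sim(\varepsilon/\ell)^{2/3}$ lies far above $n_*=\varepsilon$.

Up to that time the standard cannibal solution [6–8] has $\theta\simeq1/\ln(1/n)$ and $f\ll\theta$. For any fixed ratio of the two sectors' entropies, it also has $\rho_{\rm SM}/n\sim n^{1/3}$ up to logarithms. The hypotheses of Theorem 2 therefore hold with $q=1/4$, and Eq. (9) is the relic abundance.

If regeneration were ignored, DM would freeze out shortly after $t_1$ with $f\sim H_A/(\sigma_2n_1)\sim\varepsilon^{2/3}$, up to logarithms. This is the chemical phase of Ref. [8] in a matter-dominated universe. For $r<3/2$ it lies below the floor by a factor $\varepsilon^{1/6}$.

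**For $r>3/2$ the floor still holds**, but for its thermal saturation we have only a scaling estimate. Furry's theorem forbids $3A'\to2A'$ for a dark photon, so the cannibal rate in equilibrium scales as $n^{\min(2r-1,\,3)}$. This gives $n_1\sim\varepsilon^{2/(4r-3)}$ for $r<2$ and $n_1\sim\varepsilon^{2/5}$ for $r>2$. Both exceed $n_*$ as long as $r<5/2$, so we expect saturation in that range as $\varepsilon\to0$. The hierarchy is weak for very heavy DM, where Eq. (8) should be used only as a bound.

Nucleosynthesis requires $T_{\rm RH}\gtrsim4$ MeV [13]. For a late decay, Eq. (8) then imposes, at any mass ratio,

$$
f_k\le\frac{8.96\times10^{-8}}{r}\,\frac{4\ {\rm MeV}}{T_{\rm RH}} .\tag{10}
$$

Since $f_k$ grows with the mass, this is a mass ceiling that already includes the dilution.

## IV. A Model

We use the dark photon model of Ref. [1],

$$
\mathcal L=-\tfrac14F'_{\mu\nu}F'^{\mu\nu}+\tfrac12m^2A'_\mu A'^\mu+\bar\chi\left(i\gamma^\mu\partial_\mu+g_D\gamma^\mu A'_\mu-m_\chi\right)\chi ,
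$$

with $\alpha_D=g_D^2/4\pi$. A small kinetic mixing, which sets $\Gamma_{A'}$, is the only link to the SM. Since $n_\chi$ counts both $\chi$ and $\bar\chi$, the known annihilation cross section [5,14] gives

$$
\sigma_2=\frac12\langle\sigma v\rangle=\frac{\pi\alpha_D^2}{2m_\chi^2}\,\frac{(1-r^{-2})^{3/2}}{(1-r^{-2}/2)^2}.\tag{11}
$$

The coefficient $\sigma_3$ is also known [5,14]. We now find $\sigma_k$ for all $k$. We use the classical-background method developed for scalar threshold amplitudes by Brown and Voloshin [15].

**Theorem 3.** *Let $v=\sqrt{1-4r^2/k^2}$, and define $d_i$ by the polynomial identity*

$$
\prod_{j=1}^{k-1}\left[kvx+(k-2j)\sqrt{x^2+y}\right]=\sum_id_i\,x^{k-1-2i}y^i .
$$

*For a cold, dilute, unpolarized gas of dark photons, the tree-level coefficient is*

$$
\sigma_k=\frac{k^2v}{2\pi}\left(\frac{2\pi\alpha_D}3\right)^k\frac{Q_k}{[(k-1)!]^4\,m^{3k-4}},\tag{12}
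$$

$$
Q_k=\sum_id_i^2\,(k-1-2i)!\;4^i\,(i!)^2\left[k+2-(k-2i)v^2\right].
$$

*Proof.* Absorption of dark photons at rest is generated by the background $\mathbf A\zeta$, with $\zeta=e^{-imt}$ and $\mathbf A$ a complex vector. The Dirac Hamiltonian is $h+\zeta V$, where

$$
h=\gamma^0(\boldsymbol\gamma\cdot\mathbf p+m_\chi),\qquad V=-g_D\gamma^0\boldsymbol\gamma\cdot\mathbf A .
$$

Each outgoing fermion has energy $E=km/2$ and speed $v$. Take $\mathbf p$ along the third axis and let $P_\pm=(1\pm h/E)/2$. The amplitude at order $k$ is

$$
\mathcal T=P_+VG_{k-1}V\cdots G_1VP_-,\qquad G_j=\frac1m\left(\frac{P_+}{j-k}+\frac{P_-}j\right).
$$

The Dirac algebra gives $V^2=\lambda^2$ and $\{h,V\}=2\mu E$, where $\lambda^2=g_D^2\,\mathbf A\cdot\mathbf A$ and $\mu=-g_DvA_3$.

The amplitude is unchanged if $V$ is replaced by $W=V-\lambda$. Indeed, $\mathcal T$ is the order-$\zeta^k$ obstruction to a power-series solution that starts from a negative-energy state. Multiplying the series by the gauge factor $e^{-\lambda\zeta/m}=1+O(\zeta)$ turns $V$ into $W$ and preserves that obstruction.

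Now $W^2=-2\lambda W$ and $WhW=2\mu EW$. Hence $WP_\pm W=(-\lambda\pm\mu)W$ and

$$
WG_jW=-\frac{k\mu+(k-2j)\lambda}{m\,j(k-j)}\,W .
$$

Applying this $k-1$ times, and using $P_+WP_-=P_+VP_-$, gives

$$
\mathcal T=\frac{(-1)^{k-1}}{[(k-1)!]^2m^{k-1}}\prod_{j=1}^{k-1}\left[k\mu+(k-2j)\lambda\right]P_+VP_- .\tag{13}
$$

The spin sum is ${\rm tr}\,(V^\dagger P_+VP_-)=2g_D^2(|\mathbf A|^2-v^2|A_3|^2)$. The golden rule gives the pair production rate per volume,

$$
\int\frac{d^3p}{(2\pi)^3}\,2\pi\delta(2E-km)\,\langle{\rm tr}\,\mathcal T^\dagger\mathcal T\rangle=\frac{k^2m^2v}{8\pi}\,\langle{\rm tr}\,\mathcal T^\dagger\mathcal T\rangle .
$$

This rate equals $\sigma_kn^k/2$.

By Wick's theorem, the average over the gas amounts to setting $\mathbf A=\sqrt{n/6m}\;\mathbf e$, where the components of $\mathbf e$ are independent unit complex Gaussians. The product in Eq. (13) becomes the stated polynomial, with $x=e_3$ and $y=e_1^2+e_2^2=2e_+e_-$, where $e_\pm=(e_1\pm ie_2)/\sqrt2$. Distinct monomials are orthogonal, and $\langle|e|^{2j}\rangle=j!$ for each component. The weight $|\mathbf e|^2-v^2|e_3|^2$ supplies the factor $(1-v^2)(k-2i)+2(i+1)$. Collecting these factors gives Eq. (12). ∎

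The lowest cases are

$$
\begin{aligned}
Q_3&=30-190v^2+918v^4-486v^6,\\
Q_4&=1024\,v^2\,(15-80v^2+192v^4-96v^6),\\
Q_5&=24(25v^2-9)^2(25v^2-1)^2(7-5v^2)+8(250v^2-18)^2(7-3v^2)+5184(7-v^2).
\end{aligned}
$$

There are two independent checks. For $k=1$, Eq. (12) gives twice the vector decay width $\alpha_Dmv(3-v^2)/6$. For $k=3$ it gives

$$
\frac{\sigma_3}2=\frac{g_D^6\sqrt{9-4r^2}\,(153-47r^2-60r^4+24r^6)}{2592\pi m^5},
$$

in agreement with Eq. (12) of Ref. [5].

Write $\sigma_2=s_2\alpha_D^2/m^2$ and $\sigma_k=s_k\alpha_D^k/m^{3k-4}$. Eq. (1) becomes $f_k=b_k[\sqrt3\,m/(2\alpha_D^{3/2}M)]^{1-2\nu}$, where $b_k$ is $s_k^\nu s_2^{\nu-1}$ times the prefactor in Eq. (1). Eq. (10) then reads

$$
m_\chi\le m_{\max}=\frac{2r}{\sqrt3}\,\alpha_D^{3/2}M\left[\frac{8.96\times10^{-8}}{r\,b_k}\,\frac{4\ {\rm MeV}}{T_{\rm RH}}\right]^{\frac{k-1}{k-2}}.\tag{14}
$$

For $T_{\rm RH}=4$ MeV these formulas give:

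| $r$ | $k$ | $s_2$ | $s_k$ | $b_k$ | $m_{\max}/\alpha_D^{3/2}$ |
|---|---|---|---|---|---|
| 5/4 | 3 | 0.470 | 19.9 | 2.52 | $2.9\times10^3$ GeV |
| 7/4 | 4 | 0.405 | 24.4 | 2.42 | $1.5\times10^7$ GeV |
| 9/4 | 5 | 0.275 | 24.6 | 3.18 | $1.8\times10^8$ GeV |

At the ceiling, $\gamma=7\times10^{-4}\alpha_D^{-5/2}$ in the first row and is negligible in the others. For $r=5/4$ and $\alpha_D\lesssim0.3$, the full Eq. (8) should be used.

For $r=5/4$, dilution cannot make the DM heavier. An undiluted secluded relic has $\sigma_2\simeq2.2\times10^{-26}\,{\rm cm^3/s}$ [16], which corresponds to $m_\chi\simeq20\,\alpha_D$ TeV. Consider any $m_\chi\ge20\,\alpha_D$ TeV with $\alpha_D\le1$, $g_\star\le106.75$ and $4\ {\rm MeV}\le T_{\rm RH}\le m_\chi/400$. Eq. (8) with $\eta=1/2$ gives

$$
\frac{0.437\ {\rm eV}}{\xi}\le0.63\,\alpha_D^{1/4}+109\,\frac{T_{\rm RH}}{m_\chi}<1 ,
$$

so DM is overproduced.

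The floor also sets a minimum indirect signal. For $r=5/4$, $m_\chi=1$ TeV and $T_{\rm RH}=4$ MeV, Eq. (8) requires $\alpha_D>0.4$, or $\langle\sigma v\rangle>2.7\times10^{-24}\,{\rm cm^3/s}$.

## V. Conclusion and discussion

Catalyzed annihilation does not need thermal contact with the SM. For $1<r<3/2$, an isolated sector yields the abundance in Eq. (9), whatever its initial temperature. For every mass ratio and expansion history, Eq. (1) bounds the DM fraction from below. With the all-multiplicity rate in Eq. (12), this shows how far catalyst decay can raise the DM mass.

The results have three limits. First, the model numbers are at tree level, and they receive order-one Sommerfeld and loop corrections as $\alpha_D$ approaches unity. Theorems 1 and 2 still apply with the corrected coefficients. Second, Theorem 2 assumes a common dark temperature, and we have verified its hypotheses for a thermal history only at $k=3$. Third, we assume homogeneity, as do Refs. [1,3,5]. A long catalyst-dominated era can form bound structures [17], in which the first requirement fails and annihilation can resume. Their effect on the heavier ceilings remains to be determined.
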